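\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\str#1{\mathbf{#1}}
\def\Emb{\mathrm{Emb}}
\def\Aut{\mathrm{Aut}}
\def\BRD{\mathrm{BRD}}
\def\Ext{\mathrm{Ext}}
\def\tp{\mathrm{tp}}
\def\id{\mathrm{id}}

\begin{document}
\title{Big Ramsey degrees of partial orders, metric spaces\\ and other binary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express big Ramsey degrees as sums of products of small Ramsey degrees. The formula contains the known characterisation for the generic partial order and determines the big Ramsey degrees of every Urysohn space with finitely many distances. For a wider family of binary homogeneous structures, constrained by cycles and by graphs of bounded size, we obtain finite degrees, a big Ramsey structure and an infinite-dimensional Ramsey theorem.
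\end{abstract}

\section{Introduction}
Write $\Emb(\str A,\str M)$ for the set of embeddings of $\str A$ into $\str M$. If $\str M$ is countable and $\str A$ is a finite substructure, the \emph{big Ramsey degree} $\BRD(\str A,\str M)$ is the least $l\leq\infty$ such that every finite colouring of $\Emb(\str A,\str M)$ has at most $l$ colours on $g\circ\Emb(\str A,\str M)$ for some $g\in\Emb(\str M,\str M)$. Our starting point is the following result on the generic partial order $\str P$. Here $T(\str Q)$ is a finite set of trees of words, the \emph{poset-types} of $\str Q$.

\begin{theorem}[Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker~\cite{source,full}]\label{thm:old}
$\BRD(\str Q,\str P)=|T(\str Q)|\cdot|\Aut(\str Q)|$ for all finite partial orders $\str Q$.
\end{theorem}

Exact degrees are also known for, among others, the rationals~\cite{devlin}, the Rado graph~\cite{lsv}, ultrametric spaces~\cite{nvt} and finitely constrained binary free amalgamation classes~\cite{exact}. For the last family, finiteness is due to Zucker~\cite{zuckerfree}, following Dobrinen~\cite{henson}, and an infinite-dimensional theorem to Dobrinen and Zucker~\cite{dz}. Extending Hubi\v cka's upper bound for $\str P$~\cite{param}, Balko et al.~\cite{cycles} proved finiteness for structures constrained by cycles. These include the Urysohn spaces with finitely many distances, whose exact degrees have, to our knowledge, remained unknown in general. We extend Theorem~\ref{thm:old} to a formula that covers these spaces, and to colourings of infinite substructures.

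Let $\str M$ be a countably infinite homogeneous structure in a finite language of unary and binary relations, whose age has strong amalgamation. Types are quantifier-free. For finite $B\subseteq M$, a \emph{node over $B$} is an orbit on $M$ of the pointwise stabiliser of $B$. It is either infinite or a singleton contained in $B$. Nodes remember their \emph{parameter set} $B$, and $L_B$ is the finite set of nodes over $B$.

A \emph{labelled graph} is a finite graph whose vertices are labelled by 1-types and whose edges are labelled by 2-types of distinct elements. It is \emph{realisable} if it has a label-preserving map to $\str M$, not necessarily injective.

\begin{definition}
The structure $\str M$ is \emph{tame} if the following hold.
\begin{enumerate}
\item[(C)] There is $m\geq3$ such that a labelled graph is realisable whenever all its cycles and all its subgraphs on at most $m$ vertices are.
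\item[(V)] For every node $s$, finite $F\subseteq s$ and finite colouring of $s$, there is a monochromatic copy of $F$ in $s$.
\end{enumerate}
\end{definition}

The order $\str P$, the Urysohn spaces above and the limits of finitely constrained binary free amalgamation classes are tame. So are their free superpositions (Proposition~\ref{prop:tame}).

A \emph{family over $B$} is a map $w\colon I\to L_B$, where $I$ is finite unless stated otherwise. Its \emph{configuration} records everything that can be realised in its nodes:
\[
[w]=\bigl\{\bigl((i_1,\dots,i_k),\tp(x_1,\dots,x_k)\bigr): k\geq1,\ i_j\in I,\ x_j\in w_{i_j}\bigr\}.
\]
If $W=[w]$ and $\sigma\colon J\to I$, then $W\sigma=[w\circ\sigma]$ depends only on $W$ and $\sigma$. For tame $\str M$ there are finitely many configurations on $I$. We call $(W,Z)$ a \emph{cover} if $Z\subsetneq W$ and no configuration lies strictly between them. For finite $A\subseteq M$, the \emph{top} configuration on $A$ is that of the nodes over $\emptyset$ containing the elements of $A$. The \emph{bottom} one is that of $a\mapsto\{a\}$.

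A \emph{configuration over $W$} is a pair $(Y,\pi)$, where $Y$ is a configuration on a finite set $J$, $\pi\colon J\to I$ and $Y\subseteq W\pi$. A \emph{morphism} $(Y,\pi)\to(Y',\pi')$ is a map $\sigma$ of index sets with $\pi'\sigma=\pi$ and $Y'\sigma=Y$. We usually omit $\pi$, and regard $Z\subseteq W$ as $(Z,\id)$.

\begin{definition}
The \emph{degree} $t(W,Z)$ of a cover is the small Ramsey degree of $Z$ among configurations over $W$. That is, it is the least $t\leq\infty$ such that for all $Y$ and $r$ there is $Y'$ with the following property: for every $r$-colouring of the morphisms $Z\to Y'$ there is a morphism $\varphi\colon Y\to Y'$ such that the morphisms $\varphi\sigma$, for $\sigma\colon Z\to Y$, have at most $t$ colours.

A \emph{diary} of $\str A$ is a chain of covers $W_0\supsetneq\dots\supsetneq W_n$ from the top to the bottom configuration on $A$. Summing over all diaries of $\str A$, put
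\[
\tau(\str A)=\sum_{W_0\supsetneq\dots\supsetneq W_n}\ \prod_{i<n}t(W_i,W_{i+1}).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\str M$ be tame. Then $\BRD(\str A,\str M)\leq\tau(\str A)<\infty$ for every finite $\str A\subseteq\str M$. If $\tau$ equals $1$ on all one-element substructures, then $\BRD(\str A,\str M)=\tau(\str A)$ for every finite $\str A\subseteq\str M$.
\end{theorem}

Already the finiteness goes beyond \cite{zuckerfree} and~\cite{cycles}. For example, neither covers the free superposition of $\str P$ with the $K_4$-free Henson graph.

A \emph{big Ramsey structure}~\cite{zuckerdyn} is an expansion of $\str M$ that induces exactly $\BRD(\str A,\str M)$ expansions of each finite $\str A$, all of which occur in every copy of $\str M$. A set is \emph{Souslin measurable} if it lies in the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. Spaces of maps carry the topology of pointwise convergence.

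\begin{theorem}\label{thm:inf}
Every tame $\str M$ has a big Ramsey structure $\str M^*$ in a finite language with the following property. For every finite or infinite $\str Q^*\subseteq\str M^*$, every Souslin measurable finite colouring of $\Emb(\str Q^*,\str M^*)$ is constant on $h\circ\Emb(\str Q^*,\str M^*)$ for some $h\in\Emb(\str M^*,\str M^*)$.
\end{theorem}

For $\str P$, all covers have degree $1$ and they are the four kinds of levels of a poset-type, so Theorem~\ref{thm:main} gives Theorem~\ref{thm:old}.

The formula is also explicit for metric spaces. Let $S\supsetneq\{0\}$ be a finite set of non-negative reals such that finite metric spaces with distances in $S$ have amalgamation, and let $\str U_S$ be their Fra\"\i ss\'e limit. The operation $a\oplus b=\max\{s\in S:s\leq a+b\}$ is then associative~\cite{sauer}. For a set $E$ of functions $I\to S$, let $d^-_E(i,j)$ be the least $d\in S$ with $|e_i-e_j|\leq d$ for all $e\in E$, and let $d^+_E(i,j)$ be the greatest $d\in S$ with $d\leq e_i+e_j$ for all $e\in E$. Given a finite $\str A\subseteq\str U_S$, let $\mathcal C(\str A)$ be the set of pairs $(d_E^-,d_E^+)$ on $A$ with $d^-_E\leq d_{\str A}\leq d^+_E$, ordered by inclusion of all the intervals $[d^-(i,j),d^+(i,j)]$. Call a cover $(W,Z)$ \emph{splitting} if $d^+_Z(k,k)=d^+_W(k,k)$ for all $k$, and
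\[
d^-_W(i,j)\leq\iota<d^-_Z(i,j)\quad\text{for some $i,j$ and some $\iota\in S$ with $\iota\oplus\iota=\iota$.}
\]

\begin{theorem}\label{thm:metric}
$\BRD(\str A,\str U_S)=\sum_\gamma 2^{s(\gamma)}$, where $\gamma$ ranges over the maximal chains of $\mathcal C(\str A)$ and $s(\gamma)$ is the number of splitting covers in $\gamma$.
\end{theorem}

For $S=\{0,1,2,3\}$, pairs at distance $1$, $2$ and $3$ have $6$, $16$ and $10$ maximal chains, each with one splitting cover. Their degrees are thus $12$, $32$ and $20$.

Configurations are a version of the aged level sets of~\cite{zuckerfree}, and the description of diaries by minimal changes comes from~\cite{source,exact}. Our upper bound uses neither forcing nor the Carlson--Simpson theorem. We prove a finite Ramsey theorem for families and pass to the infinite with an idempotent ultrafilter, as in the Galvin--Glazer proof of Hindman's theorem.

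We do not prove an exact formula when a vertex has $\tau>1$; for free amalgamation classes this is done in~\cite{exact}. Nor do we decide whether every binary homogeneous structure with finitely many forbidden substructures has finite big Ramsey degrees. With ternary relations this is false~\cite{hu}.

\section{Configurations}
Until Section~\ref{sec:examples}, fix a tame $\str M$ and $m$ as in (C). Let $\Sigma$ be the set of types of pairs of equal or distinct elements. A family $z$ \emph{refines} $w$ if its parameter set contains that of $w$ and $z_i\subseteq w_i$ for all $i$. Let $\Ext(w,Z)$ be the set of refinements of $w$ with configuration $Z$. If $w$ is over $B\supseteq B_0$, then $w|_{B_0}$ is the family over $B_0$ that $w$ refines.

The \emph{column} of a parameter $b$ in $w$ is the map $e\colon I\to\Sigma$ with $e_i=\tp(x,b)$ for $x\in w_i$. It determines the configuration $[e]=[w|_{\{b\}}]$. A column $e$ is \emph{harmless} for $Z$ if $Z\subseteq[e]$.

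Cycles will be handled by the following argument from~\cite{cycles}.

\begin{observation}\label{obs:fan}
Suppose that every vertex $v$ of a labelled cycle has a letter $e(v)\in\Sigma$, and some $e(v_0)$ is the type of two equal elements. Suppose also that for each edge $vv'$ there are $x,x',o\in M$ such that $\tp(x,x')$ is its label, $\tp(x,o)=e(v)$ and $\tp(x',o)=e(v')$. Then the cycle is realisable.
\end{observation}
\begin{proof}
Send $v_0$ to a point $o$ of the right type. By homogeneity we can walk around the cycle, respecting each edge and giving each $v$ the type $e(v)$ over $o$. The walk ends at $o$.
\end{proof}

Call a pair $((i_1,\dots,i_k),q)$ \emph{short} if $k\leq m$.

\begin{lemma}\label{lem:local}
Let $w$ be over $B$, and let $q$ be the type of a tuple in $M$. If $(\bar\imath,q)\notin[w]$, then some short restriction of $(\bar\imath,q)$ is missing from $[w|_{B_0}]$ for some $B_0\subseteq B$ with $|B_0|\leq m$.
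\end{lemma}
\begin{proof}
Suppose not. The structure on $B$, the type $q$ and the nodes prescribe a 2-type for every pair in $B\sqcup\{1,\dots,k\}$, and any $m$ of these elements can be realised together. As $m\geq3$, we can identify the elements prescribed to be equal and get a complete labelled graph. Its cycles are realisable by Observation~\ref{obs:fan}. By (C) so is the graph, and by homogeneity $B$ can be kept fixed. Hence $(\bar\imath,q)\in[w]$.
\end{proof}

Thus inclusion of configurations is decided by short pairs, and there are finitely many configurations on $I$. Concatenating witnesses for all short pairs of $[w]$ gives a \emph{test tuple} of $w$. Any configuration that contains the pair given by this tuple contains $[w]$.

\begin{lemma}\label{lem:basic}
Let $w\colon I\to L_B$.
\begin{enumerate}[label=(\alph*)]
\item\label{T} If $z$ is over $B'$ and $[z]\subseteq[w]$, then there is $\alpha\in\Aut(\str M)$ such that $(w_i\cap\alpha z_i)_{i\in I}$ is a family over $B\cup\alpha B'$ with configuration $[z]$. If $B_0\subseteq B\cap B'$ and $w|_{B_0}=z|_{B_0}$, then $\alpha$ can fix $B_0$ pointwise.
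\item\label{E} Let $J\subseteq I$, possibly empty. Every refinement of $(w_j)_{j\in J}$ over $B'\supseteq B$ with unchanged configuration extends to a member of $\Ext(w,[w])$ over $B'$.
\item\label{A} Suppose that $w$ and a family $w'$ on $I'$ have, on $I\cap I'$, the same configuration and the same nodes over a set $B_0$ of common parameters. Then some family on $I\cup I'$ has the same configuration and nodes over $B_0$ as $w$ on $I$, and as $w'$ on $I'$.
\item\label{H} Every column harmless for $[w]\sigma$ is $e\sigma$ for some $e$ harmless for $[w]$.
\item\label{R} If $(W,Z)$ is a cover, then $W\sigma=Z\sigma$ or $(W\sigma,Z\sigma)$ is a cover.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{T} Let $\alpha$ move a test tuple of $z$ into the corresponding nodes of $w$. Since the language is binary, the intersections are nodes, and $\alpha$ can fix $B_0$ in the second case.

\ref{E} Let $F$ be the set of entries of a test tuple of $w$. Inside a node over $B$, isomorphic tuples are conjugate under the stabiliser of $B$. Apply (V) and compactness to one node after another. This gives a finite $F'$ such that, for each colouring of $F'$ by $L_{B'}$, some automorphism $\alpha$ fixing $B$ sends $F$ into $F'$ and makes each $\alpha(F\cap w_i)$ monochromatic. Let $(y_j)_{j\in J}$ be the given refinement. As its configuration is unchanged, we can move $F'$ over $B$ so that $F'\cap w_j\subseteq y_j$ for $j\in J$. Colour each point of $F'$ by its node over $B'$. The colours of the sets $\alpha(F\cap w_i)$ form the required family.

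\ref{A} Move $w'$ by applying \ref{T} on $I\cap I'$, and extend the resulting common refinement to $I$ and to $I'$ by \ref{E}.

\ref{H} A harmless column has equal letters on equal nodes, so we may assume that $\sigma$ is an inclusion $J\subseteq I$. By \ref{T}, we can add a parameter with the given column on $J$ without changing the configuration on $J$. Now use \ref{E}.

\ref{R} Nodes that are equal in a configuration are equal in every larger one. This settles surjective $\sigma$, so let $\sigma$ be an inclusion. Suppose $Z\sigma\subsetneq Y\subsetneq W\sigma$, and let $[w]=W$. By \ref{T}, take $z\in\Ext(w,Z)$ and $y\in\Ext(w\sigma,Y)$, with $y$ over $B_1$. By \ref{T} over $B$, followed by \ref{E}, there is $z'\in\Ext(w,Z)$ such that $z'\sigma$ refines $y$. Then $[z'|_{B_1}]$ lies strictly between $Z$ and $W$, a contradiction.
\end{proof}

A \emph{mark} of a cover $(W,Z)$ is a map $a\colon I\to\Sigma^m$ with the following property: for some $w$ over $B$ with $[w]=W$, and some $z\in\Ext(w,Z)$ over $B\cup\{b_1,\dots,b_m\}$, the columns of $b_1,\dots,b_m$ in $z$ are the $m$ columns of $a$. We then call $(W,Z,a)$ a \emph{step}. Every cover has a mark. Indeed, take any $z\in\Ext(w,Z)$ and apply Lemma~\ref{lem:local} to $z$ and a pair in $W\setminus Z$. The configuration of $z|_{B\cup B_0}$ lies between $Z$ and $W$ and omits this pair, so it is $Z$.

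A \emph{history} from $W$ to $Y\subseteq W$ is a finite sequence $\delta$ of consecutive steps leading from $W$ to $Y$. We obtain $\delta\sigma$ by composing all configurations and marks with $\sigma$ and deleting the steps that no longer change the configuration. By Lemma~\ref{lem:basic}\ref{R}, this is a history.

We also allow configurations and steps on a countable index set, obtained by pulling back along a map onto a finite set. A \emph{marked diary of $\str M$} is an infinite sequence $\Delta$ of consecutive steps on the index set $M$ whose restriction to each finite $A\subseteq M$ is a history from top to bottom. For a map $x\colon Q\to M$, define $\Delta x$ as above.

For example, enumerate $M$, let $B_n$ consist of its first $n$ elements, and let $q^n\colon M\to L_{B_n}$ send each point to its node. Concatenating histories from $[q^n]$ to $[q^{n+1}]$ gives a marked diary $\Delta_0$.

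\section{The finite Ramsey theorem}
We use two known results. The first is the Ne\v set\v ril--R\"odl theorem followed by the iterated partite construction; see \cite[Lemmas 2.30 and 2.31]{hn} and the presentation in~\cite{twenty}. It is usually stated for two colours, but the number of colours enters the proof only through the Ne\v set\v ril--R\"odl and Hales--Jewett theorems.

\begin{theorem}[Hubi\v cka and Ne\v set\v ril]\label{thm:hn}
Let $\mathcal K$ be a hereditary class of finite linearly ordered relational structures with strong amalgamation. For $\str D,\str D'\in\mathcal K$ and $n,r\in\omega$ there is a finite structure $\str C$ such that:
\begin{enumerate}[label=(\roman*)]
\item every $r$-colouring of $\Emb(\str D,\str C)$ is constant on the embeddings into some copy of $\str D'$;
\item every substructure of $\str C$ on at most $n$ vertices has a homomorphism to a member of $\mathcal K$ that is an embedding on each linearly ordered substructure.
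\end{enumerate}
\end{theorem}

\begin{theorem}[Sparse incomparability, Feder and Vardi~\cite{fv}]\label{thm:fv}
For every finite relational structure $\str X_0$ and every $n$, there is a finite structure $\str X$ of girth greater than $m$ with a homomorphism to $\str X_0$, such that every structure on at most $n$ vertices that receives a homomorphism from $\str X$ also receives one from $\str X_0$.
\end{theorem}

Fix a finite $B\subseteq M$ and $N\in\omega$, and put $\Lambda=L_B\times\Sigma^N$. For $I\subseteq\Lambda$, the two projections give a family $w$ on $I$ and a map $a\colon I\to\Sigma^N$. Call $(I,Z)$ \emph{admissible} if the $N$ columns of $a$ are harmless for $Z$, and there is $z\in\Ext(w,Z)$ in which the column of every parameter is harmless for $[w]$ or is a column of $a$. Restrictions of admissible pairs are admissible.

\begin{proposition}\label{prop:finite}
For all $k,r$ there is a finite $B'\supseteq B$ with the following property. For every $r$-colouring $\chi$ of $(L_{B'})^k$, one can choose families $y^{I,Z}\in\Ext(w,Z)$ over $B'$, one for each admissible pair, so that for $\sigma\colon k\to I$ the colour $\chi(y^{I,Z}\sigma)$ depends only on $Z\sigma$ and on $\sigma$ as a map to $\Lambda$.
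\end{proposition}
\begin{proof}
Let $\mathcal K$ consist of the finite linearly ordered sets in which every element $c$ has a label $(w_c,a_c)\in\Lambda$, equipped with the configuration of a refinement of $(w_c)_c$. We encode the configuration by $m$-ary relations. By Lemma~\ref{lem:basic}\ref{A}, the class $\mathcal K$ has strong amalgamation. Fix a linear order on $\Lambda$, so that admissible pairs become members of $\mathcal K$, and let $\str D\in\mathcal K$ contain a copy of each.

By amalgamation, there is $\str D'\supseteq\str D$ in $\mathcal K$ such that every partial isomorphism of $\str D$ extends to an embedding $\str D\to\str D'$. Take $\str C$ from Theorem~\ref{thm:hn} with $n=m^2|\Lambda|$ and $r^{|D|^k}$ colours. Given an $r$-colouring of $C^k$, colour each embedding $\str D\to\str C$ by the colouring it induces on $D^k$. A monochromatic copy of $\str D'$ contains a copy of $\str D$ in which isomorphic $k$-tuples have the same colour.

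Call a copy of an admissible pair in $\str C$ a \emph{block}, and discard the vertices that lie in no block. It now suffices to find nodes $y_c\subseteq w_c$, for $c\in C$, over a common $B'\supseteq B$, that give each block $E$ its configuration $Z_E$. We obtain them by realising a labelled graph $G$.

\emph{Construction of $G$.} For each block $E$, fix a family $z^E$ over $B_E$ that witnesses admissibility. Its nodes are distinct, since the labels in $E$ are distinct and harmless columns agree on equal nodes. Whether $z^E_c$ is infinite depends only on $c$; let $C^\circ$ be the set of those $c$ for which it is. Form a set $P$ from disjoint copies of the sets $B_E$ by identifying the copies of $B$ and, for each $c\notin C^\circ$, the points of the singletons $z^E_c$. We say that the latter point lies \emph{over} $c$. The points of $P\setminus B$ that lie over no $c$ are \emph{private}. Each belongs to just one $B_E$.

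Let $F_E$ list, without repetition, the entries of a test tuple of $z^E$ that lie in infinite nodes. On the set $\{(c,x):c\in C^\circ,\ x\in w_c\}$ define a relation $R_E$ for each block with $F_E$ nonempty. Its tuples are the images of $F_E$ under the maps $x\mapsto(c,\alpha x)$, where $x\in z^E_c$ and $\alpha$ is an automorphism fixing $B$. Put $q=|\Sigma|^{|P|}$. This structure has the following property:
\begin{itemize}
\item[$(*)$] for every $q$-colouring there are colours $\gamma_c$, for $c\in C^\circ$, such that each $R_E$ contains a tuple whose entries over $c$ have colour $\gamma_c$, for all $c$.
\end{itemize}
To see this, colour $x\in M$ by the colours of all pairs $(c,x)$, and apply (V) to $\bigcup_EF_E$ as in Lemma~\ref{lem:basic}\ref{E}.

By compactness, some finite substructure $\str X_0$ satisfies $(*)$. Take $\str X$ from Theorem~\ref{thm:fv} with $n=q|C^\circ|$. A vertex of $\str X$ lies \emph{over} $c$ if it maps to some $(c,x)$. Then $\str X$ satisfies $(*)$ as well. Indeed, a $q$-colouring gives a homomorphic image of $\str X$ on a subset of $C^\circ\times q$. The structure $\str X_0$ maps to this image, and we apply $(*)$ to the resulting colouring of $\str X_0$.

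The graph $G$ has vertex set $P\sqcup X$. For each block $E$, join all pairs in $B_E$, all pairs within a tuple of $R_E$, and each point of $B_E$ to each vertex of $X$ over $E$. Take the labels from $B_E$, $F_E$ and $z^E$. If an edge comes from two blocks, then its ends lie in $B$ or over $C$. Its label is then determined by $\str C$ or by the map to $\str X_0$, so there is no conflict.

\emph{Small subgraphs.} Let $G'\subseteq G$ have at most $m$ vertices. Choose a block responsible for each of its vertices and edges. By Theorem~\ref{thm:hn}(ii), there are nodes $y'_c\subseteq w_c$ that give all the chosen blocks their configurations. Fix $B$, and send the point over $c\notin C^\circ$ to the element of $y'_c$.

By the girth condition, the traces of the tuples of $\str X$ on $G'$ form a forest. Each trace responsible for an edge can be realised in the nodes $y'_c$. Since nodes are orbits, the image of one of its vertices can be prescribed. So we can realise the forest, sending vertices over $c$ into $y'_c$.

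Finally, let $E$ be a chosen block. The images of the vertices of $G'$ over $E$ have the same type over $B$ as a tuple in the corresponding nodes of $z^E$. An automorphism fixing $B$ and taking the latter tuple to the former places the private points of $B_E$. Hence $G'$ is realisable.

\emph{Cycles.} A cycle inside $X$ is realised by the map $X\to X_0\to M$. A point of $B$ forms a realisable triangle with every edge of $G$ not containing it, so cycles meeting $B$ are realisable by Observation~\ref{obs:fan}.

Consider a cycle that avoids $B$ and passes through $b\in B_{E_0}$. By admissibility and Lemma~\ref{lem:basic}\ref{H}, the column of $b$ in $z^{E_0}$ is either $c\mapsto a_c(j)$ for some coordinate $j$, or $c\mapsto h(w_c)$ for some column $h$ harmless for $[\id_{L_B}]$. The same formula defines $e\colon C\to\Sigma$, and $e$ is harmless on every block. By Lemma~\ref{lem:basic}\ref{T}, for each block $E$ there are $b_E\in M$ and a refinement of $z^E$, with configuration $Z_E$, in which $b_E$ has column $e$. We take $b_{E_0}=b$. Give each vertex over $c$ the letter $e(c)$, and each private $v\in B_E$ the letter $\tp(v,b_E)$. An edge coming from $E$ satisfies the hypothesis of Observation~\ref{obs:fan} with $o=b_E$, and the letter of $b$ is an equality type. So the cycle is realisable.

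\emph{The nodes.} By (C), there is a realisation $\varphi$ of $G$, and we may assume that it fixes $B$. Put $B'=\varphi[P]$, and colour $x\in X$ by the types of the pairs $(\varphi x,\varphi v)$ for $v\in P$. Property $(*)$ selects a node $y_c$ over $B'$ for each $c\in C^\circ$. For $c\notin C^\circ$, let $y_c$ consist of the image of the point over $c$. On a block $E$, this family refines an automorphic image of $z^E$ and contains a copy of its test tuple. Its configuration is therefore $Z_E$.
\end{proof}

\section{The upper bound}
For an ultrafilter $V$ and ultrafilters $V_z$, the ultrafilter $\lim_{z\to V}V_z$ consists of the sets that belong to $V_z$ for $V$-most $z$. If $V$ is an ultrafilter on families, then $V\sigma$ is its image under $z\mapsto z\sigma$.

\begin{proposition}\label{prop:ultra}
There are ultrafilters $p(w)$ on $\Ext(w,[w])$ and $u(w,Z,a)$ on $\Ext(w,Z)$, for all families $w$ and steps $([w],Z,a)$, such that:
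\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $p(w)\sigma=p(w\sigma)$, and $u(w,Z,a)\sigma$ equals $p(w\sigma)$ if $Z\sigma=[w\sigma]$ and equals $u(w\sigma,Z\sigma,a\sigma)$ otherwise;
\item\label{U2} for fixed $w$ and $Z$, there are at most $t([w],Z)$ distinct ultrafilters $u(w,Z,a)$;
\item\label{U3} $\lim_{z\to p(w)}p(z)=p(w)$ and
\[
\lim_{z\to p(w)}u(z,Z,a)=u(w,Z,a)=\lim_{z\to u(w,Z,a)}p(z).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal H_B=\Ext(\id_{L_B},[\id_{L_B}])$. Its members are maps $f\colon L_B\to L_{B_f}$. For $w$ over $B$, the ultrafilter $p(w)$ will be the image of a single ultrafilter $p_B$ on $\mathcal H_B$ under $f\mapsto fw$. We first arrange \ref{U1} and \ref{U2} for a fixed $B$.

Fix $k$ and a finite colouring $\chi$ of all families indexed by $k$. Call two families $z,z'$ on $I$ \emph{alike} if $\chi(z\sigma)=\chi(z'\sigma)$ for all $\sigma\colon k\to I$. We will find $f\in\mathcal H_B$ and families $z(w,Z,a)\in\Ext(w,Z)$ such that $fw$ and $z(w,Z,a)$ satisfy \ref{U1} and \ref{U2} for index sets of size at most $k$, with ``alike'' in place of ``equal''. The pairs $(k,\chi)$ are directed by refinement. Limits along an ultrafilter containing all tails of this directed set then give $p_B$ and $u$.

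\emph{Reducing the number of colours.} For every finite $B'\supseteq B$, we claim that there is a map $g\colon L_{B'}\to L_{B''}$, preserving the configuration and the nodes over $B$, with the following property. For each $w$ over $B$ with at most $k$ indices and each cover $([w],Z)$, the families $gz$, for $z\in\Ext(w,Z)$ over $B'$, form at most $t([w],Z)$ classes of alike families.

Consider first a single pair $(w,Z)$ of finite degree. The pairs $(i,s)$ with $s\in L_{B'}$ and $s\subseteq w_i$ index a configuration $Y$ over $[w]$. The morphisms $Z\to Y$ correspond to the members of $\Ext(w,Z)$ over $B'$. Take $(Y',\pi')$ from the definition of the degree and realise it by a refinement of $w\pi'$. Using Lemma~\ref{lem:basic}\ref{A}, attach a copy of $L_{B'}$ over $B$ along every morphism $Y\to Y'$. One of these copies is the required $g$. The set $B''$ depends on the number of colours but not on the colouring. We can therefore iterate over the finitely many pairs $(w,Z)$ and compose the maps, choosing them in reverse order.

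\emph{Coherence.} Let $H$ be the set of columns harmless for $[\id_{L_B}]$; it is nonempty by Lemma~\ref{lem:basic}\ref{E}. Let $n$ be the Hales--Jewett number for the alphabet $H^m$ and the number of classes of alike families on $L_B$. Take $B'$ from Proposition~\ref{prop:finite} with $N=mn$, take $g$ as above, and apply the proposition to the colouring $y\mapsto\chi(gy)$.

A word $v\in(H^m)^n$ gives a map $L_B\to\Sigma^N$. Its graph, with the configuration of $L_B$, is admissible, so we get a map $f_v\in\mathcal H_B$. Choose a variable word $V$ such that the maps $gf_{V(h)}$, for $h\in H^m$, are alike. Let $f$ be one of them.

Given a step $([w],Z,a)$, define $V(a)\colon I\to\Sigma^N$ by replacing each constant $h$ of $V$ with $hw$ and each variable with $a$. Indices with the same label $(w_i,V(a)_i)$ have the same $w_i$ and $a_i$, so their nodes are equal in $Z$. Thus $Z$ descends to the set of these labels. The resulting pair is admissible, by Lemma~\ref{lem:basic}\ref{T} applied to $w$ and the family witnessing the mark. Let $z(w,Z,a)$ be the $g$-image of the family chosen for this pair, reindexed by $I$.

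Now \ref{U2} follows from the choice of $g$. If $Z\sigma\neq[w\sigma]$, then \ref{U1} follows from Proposition~\ref{prop:finite}. If $Z\sigma=[w\sigma]$, then $a\sigma=hw\sigma$ for some $h\in H^m$, by Lemma~\ref{lem:basic}\ref{H}. So $z(w,Z,a)\sigma$, $gf_{V(h)}w\sigma$ and $fw\sigma$ are alike, as required.

\emph{Idempotence.} The space $\prod_B\beta\mathcal H_B$ is a compact semigroup under
\[
(pq)_B=\lim_{f\to p_B}\ \lim_{f'\to q_{B_f}}f'\circ f,
\]
and $pq$ is continuous in $p$. The pairs $(p,u)$ satisfying \ref{U1} and \ref{U2} form a nonempty compact set. Put
\[
(qu)(w,Z,a)=\lim_{z\to q(w)}u(z,Z,a),\qquad (uq)(w,Z,a)=\lim_{z\to u(w,Z,a)}q(z).
\]
If $(p,u)$ is in this set, then so are $(qp,qu)$ and $(pq,uq)$. For \ref{U2}, note that the partition of the finitely many marks by the value of $u(z,Z,a)$ is the same for $q(w)$-most $z$. Hence the first coordinates form a nonempty closed ideal. By the Ellis--Numakura lemma, it contains an idempotent $p$. If $(p,u)$ is a corresponding pair, then $(p,pup)$ also satisfies \ref{U3}.
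\end{proof}

For a history $\delta$ from $[w]$ to $Y$, define an ultrafilter $U(w,\delta)$ on $\Ext(w,Y)$. If $\delta$ is empty, it is $p(w)$. If $\delta$ is the step $([w],Z,a)$ followed by $\delta'$, it is $\lim_{z\to u(w,Z,a)}U(z,\delta')$. By \ref{U3}, a single step gives $u(w,Z,a)$. Induction using \ref{U1} and \ref{U3} gives
\begin{equation}\label{eq:U}
U(w,\delta)\sigma=U(w\sigma,\delta\sigma),\qquad U(w,\delta^\frown\delta')=\lim_{z\to U(w,\delta)}U(z,\delta').
\end{equation}

\begin{lemma}\label{lem:marks}
Let $\mu$ be a set of marks of a cover $(W,Z)$. Suppose that for every $(Y,\pi)$ over $W$ there is a history $\delta$ from $W\pi$ to $Y$ such that, for each morphism $\sigma\colon Z\to Y$, the single step $\delta\sigma$ has its mark in $\mu$. Then $t(W,Z)\leq|\mu|$. In particular, all degrees are finite.
\end{lemma}
\begin{proof}
Suppose that $Y$ and $r$ witness $t(W,Z)>|\mu|$, and fix $w$ with $[w]=W$. Over each larger parameter set, the nodes contained in those of $w$ form a configuration over $W$. Choosing a bad colouring for each gives an $r$-colouring of $\Ext(w,Z)$ such that, for every $y\in\Ext(w\pi,Y)$, the families $y\sigma$ have more than $|\mu|$ colours. But by~\eqref{eq:U}, for $U(w\pi,\delta)$-most $y$, each $y\sigma$ has the colour selected by some $u(w,Z,a)$ with $a\in\mu$. This is a contradiction.
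\end{proof}

By \ref{U1}, our ultrafilters are also defined on countable index sets, by pulling back. We identify a family of singletons with a map to $M$.

\begin{proposition}\label{prop:fusion}
Let $\Delta$ be a marked diary of $\str M$, let $Q$ be countable, and let $\Theta=\Delta x_0$ for some $x_0\colon Q\to M$. For every Souslin measurable finite colouring $\chi$ of $M^Q$, there is $g\in\Emb(\str M,\str M)$ such that $\chi(gx)$ is the same for all $x$ with $\Delta x=\Theta$. For finite $Q$, this colour can be taken to be the one selected by $U(q^0x_0,\Theta)$. One $g$ can serve finitely many pairs $(\Theta,\chi)$.
\end{proposition}
\begin{proof}
Write the steps of $\Theta$ as $(Y_j,Y_{j+1},b_j)$. Consider the sequences $(y^0,\dots,y^j)$ with $y^0=q^0x_0$ and $y^{i+1}\in\Ext(y^i,Y_{i+1})$. They form a countable tree, and each maximal branch continuously determines a map $Q\to M$.

We use the ultra-Ellentuck theorem \cite[Chapter~7]{todorcevic} in the following form. Suppose that each finite sequence from a countable set is assigned an ultrafilter on that set. Then every Souslin measurable finite colouring of infinite sequences is constant on the branches of some tree in which every successor set belongs to the assigned ultrafilter. (The usual assumption of non-principality is removed by multiplying each ultrafilter by a fixed non-principal one.)

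We thus get a subtree $T$ whose branches have one colour, and in which the successors of each non-maximal $(y^0,\dots,y^j)$ form a set in $u(y^j,Y_{j+1},b_j)$. For finite $Q$, such a tree with the stated colour comes directly from the definition of $U$.

Write the steps of $\Delta$ as $(W_k,W_{k+1},a_k)$. We choose $z^0=q^0$ and $z^{k+1}\in\Ext(z^k,W_{k+1})$ by induction. For $x$ with $\Delta x=\Theta$, let $s^k(x)=(y^0,\dots,y^j)$ consist of $z^0x$ and those $z^ix$, for $0<i\leq k$, for which $W_ix\neq W_{i-1}x$. We maintain two invariants:
\begin{enumerate}
\item $s^k(x)\in T$;
\item unless $s^k(x)$ is maximal, its successor set in $T$ belongs to $u(z^kx,Y_{j+1},b_j)$.
\end{enumerate}
Both hold for $k=0$. For a given $x$, they are preserved by $u(z^k,W_{k+1},a_k)$-most choices of $z^{k+1}$. If $W_{k+1}x\neq W_kx$, this follows from \ref{U1}, the second invariant and the choice of $T$. Otherwise it follows from \ref{U1} and \ref{U3}.

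Only finitely many conditions arise at each stage. Indeed, the condition for $x$ depends only on the number of steps of $\Theta$ already taken and on the map that $x$ induces between the finite sets of current nodes. So we can meet all the conditions, even for finitely many trees.

For each $v\in M$, the node $z^k_v$ is eventually a singleton $\{g(v)\}$. The map $g$ is an embedding, and each $gx$ with $\Delta x=\Theta$ is determined by a branch of $T$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:marks}, $\tau(\str A)$ is finite. Fix a finite colouring of $\Emb(\str A,\str M)$ and a diary $W_0\supsetneq\dots\supsetneq W_n$. We claim that, whenever $[w]=W_j$, the ultrafilters $U(w,\delta)$ select at most $\prod_{i\geq j}t(W_i,W_{i+1})$ colours as $\delta$ ranges over the markings of $W_j\supsetneq\dots\supsetneq W_n$.

This is clear for $j=n$, and we argue by downward induction. By \ref{U2}, the first step gives at most $t(W_j,W_{j+1})$ ultrafilters. For each of them, the set of colours selected by the ultrafilters $U(z,\delta')$ is the same for most $z$, and the claim follows. Now apply Proposition~\ref{prop:fusion} to the finitely many histories $\Delta_0x$ with $x\in\Emb(\str A,\str M)$.
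\end{proof}

The next proof is a minimality argument of the kind used by Hubi\v cka and Zucker~\cite{hz}.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Fix a marked diary $\Delta$. Every step removes a short pair. The relative times at which two short pairs are removed can be seen on $2m$ indices. The value of a mark at an index can be seen on that index together with a removed short pair. Hence $\Delta x$ is determined by its restrictions to $2m$-tuples.

Call $e\in\Emb(\str M,\str M)$ \emph{canonical} if $\Delta ex$ depends only on $\Delta x$ for $x\in M^{2m}$. Canonical embeddings are closed under composition and act on the finite set of histories of $2m$-tuples. Choose one, $e$, whose range $R$ under this action is as small as possible. Let $\str M^*$ be the expansion of $\str M$ that records $\Delta ex$ for every $x\in M^{2m}$.

Let $f\in\Emb(\str M,\str M)$. By Proposition~\ref{prop:fusion}, there is $g$ such that $\kappa=efg$ is canonical. The range of $\kappa e$ is contained in $R$, so by minimality $\kappa$ permutes $R$. Some $\kappa^n$ with $n\geq1$ then fixes $R$ pointwise. This says that
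\[
h=fg\kappa^{n-1}e\in\Emb(\str M^*,\str M^*).
\]
So every copy of $\str M$ contains a copy of $\str M^*$.

Now let $\chi$ colour the closed set $\Emb(\str Q^*,\str M^*)\subseteq M^Q$, and give its complement a new colour. For canonical $\kappa'$, the sequence $\Delta\kappa'ex$ is the same for all $x\in\Emb(\str Q^*,\str M^*)$. It depends only on the action of $\kappa'$, so finitely many such sequences arise. Take $f=\id$ above, and choose $g$ to serve $\chi$ and all these sequences as well. Then $\chi(hx)$ is constant.

For finite $\str Q^*$, this bounds each big Ramsey degree by the number of induced expansions. All of these occur in every copy of $\str M$, so $\str M^*$ is a big Ramsey structure.
\end{proof}

\section{The lower bound}
Assume that $\tau$ equals $1$ on one-element substructures. Colour $x\in\Emb(\str A,\str M)$ by $\Delta_0x$, and fix $f\in\Emb(\str M,\str M)$. We show that at least $\tau(\str A)$ colours occur in $f[M]$.

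For each node $s$, there is just one chain of covers from $[s]$ to the configuration of a singleton, and all its covers have degree $1$. By \ref{U2}, the ultrafilter $U(s,\rho)$ is the same for all markings $\rho$ of this chain. It gives an ultrafilter $U_s$ on $M$. By~\eqref{eq:U}, every history $\delta$ starting at $[w]$ satisfies
\begin{equation}\label{eq:vertex}
U_{w_i}=\lim_{y\to U(w,\delta)}U_{y_i}.
\end{equation}
Let $s^{(n)}$ be the node over $B_n$ whose preimage under $f$ belongs to $U_s$, and put $w^{(n)}=(w_i^{(n)})_i$.

\begin{lemma}\label{lem:limit}
Let $w$ be a family over $B$.
\begin{enumerate}[label=(\roman*)]
\item If $f[B]\subseteq B_n$, then $[w^{(n)}]=[w]$.
\item For every $n$ and every configuration $Y\subseteq[w]$, there is $y\in\Ext(w,Y)$ with $y^{(n)}=w^{(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from~\eqref{eq:vertex}. For (i), let $\alpha$ be an automorphism that agrees with $f$ on $B$. Then $w^{(n)}$ refines $\alpha w$, so $[w^{(n)}]\subseteq[w]$. Conversely, take a pair in $[w]$ and view its tuple of indices as a map $\sigma$. Apply (ii) to $w\sigma$ and the configuration of singletons of the given type. The $f$-image of the resulting tuple shows that the pair belongs to $[w^{(n)}]$.
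\end{proof}

A family $v$ over $B_n$ has a history $\Delta_0(v)$ ending at $[v]$: choose a point in each node and restrict the part of $\Delta_0$ that ends at $[q^n]$. This does not depend on the points chosen, and it commutes with reindexing. Refining $v$ to a family over $B_{n'}$ extends its history.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a diary $W_0\supsetneq\dots\supsetneq W_l$ of $\str A$. Call a marking $\eta$ of $W_0\supsetneq\dots\supsetneq W_i$ \emph{attained} if $\eta=\Delta_0(w^{(n)})$ for some $n$ and some $w$ with $[w]=W_i$. The empty marking is attained by the family over $\emptyset$.

Suppose that $\eta$ is attained by $w$ and $n$, where $i<l$. Let $\mu$ be the set of marks of $(W_i,W_{i+1})$ that extend $\eta$ to an attained marking. Given $(Y,\pi)$ over $W_i$, Lemma~\ref{lem:limit} provides $y\in\Ext(w\pi,Y)$ and $n'\geq n$ with $y^{(n)}=w^{(n)}\pi$ and $[y^{(n')}]=Y$. Thus
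\[
\Delta_0(y^{(n')})=(\eta\pi)^\frown\delta
\]
for a history $\delta$ from $W_i\pi$ to $Y$. For each morphism $\sigma\colon W_{i+1}\to Y$, the family $y\sigma$ attains $\eta^\frown(\delta\sigma)$. So the mark of $\delta\sigma$ lies in $\mu$, and Lemma~\ref{lem:marks} gives $|\mu|\geq t(W_i,W_{i+1})$.

It follows that at least $\prod_{i<l}t(W_i,W_{i+1})$ markings of the whole diary are attained. A family attaining one of them consists of singletons and is an embedding $x\colon\str A\to\str M$. The marking is then the colour $\Delta_0fx$. Summing over all diaries finishes the proof.
\end{proof}

\section{Partial orders and metric spaces}\label{sec:examples}

\begin{proposition}\label{prop:tame}
The structures $\str P$ and $\str U_S$ are tame, with $m=3$. If \textup{(C)} holds without reference to cycles, then \textup{(V)} holds; this covers finitely constrained binary free amalgamation classes. The free superposition of two tame structures is tame.
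\end{proposition}
\begin{proof}
For $\str P$, condition (C) follows by taking the transitive closure. For $\str U_S$, use shortest paths with respect to $\oplus$, and the distance $\max S$ between components. For (V), let $F\subseteq s$, where $s$ is an infinite node over $B$. The power $F^n$, with the product order or the maximum metric, can be realised in $s$. The Hales--Jewett theorem gives a monochromatic line, which is a copy of $F$.

For the second assertion, assume $|F|\geq2$. Take an $|F|$-uniform hypergraph of large chromatic number and girth greater than $m$~\cite{eh}. Put a copy of $F$ on each hyperedge, and join all vertices to $B$ as prescribed by $s$. Subgraphs on at most $m$ vertices are realisable because $s$ is an orbit. So the whole graph is realisable, and (V) follows. In a free amalgamation class, missing edges can be filled in by the type with no relations, which gives (C) without cycles.

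For the last assertion, strong amalgamation lets us make any realisation injective, one vertex at a time. A labelled graph is therefore realisable in the superposition exactly when both its reducts are realisable. This gives (C). For (V), take sufficiently large finite sets $F_1,F_2$ in the two corresponding nodes. Realise $F_1\times F_2$ in the node of the superposition, so that pairs with distinct $i$-th coordinates get their $i$-th reduct from $F_i$. Applying (V) in each coordinate gives a monochromatic product of copies of the two reducts of $F$. Its diagonal is a copy of $F$.
\end{proof}

When $m=3$, the proof of Lemma~\ref{lem:local} shows that a configuration is determined by its pairs of indices. It is also the intersection of the configurations of the columns of any family that realises it. Call a column a \emph{witness} of a cover $(W,Z)$ if it is harmless for $Z$ but not for $W$. Given a witness $e$, add a parameter with column $e$ to some $z\in\Ext(w,Z)$, using Lemma~\ref{lem:basic}\ref{T}. Keeping only this parameter and those of $w$, we see that
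\begin{equation}\label{eq:witness}
Z=W\cap[e],\quad\text{and $(e,e,e)$ is a mark of $(W,Z)$.}
\end{equation}

\paragraph{Partial orders.}
For a family $w$ in $\str P$, write $i\trianglelefteq j$ if $x\leq y$ for some $x\in w_i$ and $y\in w_j$. Write $i\preceq j$ if this holds for all such $x,y$. These two relations determine $[w]$. The column of $b$ is given by the sets $D=\{i:w_i\leq b\}$ and $D'=\{i:b\leq w_i\}$. We have $i\trianglelefteq j$ exactly when every column satisfies $j\in D\Rightarrow i\in D$ and $i\in D'\Rightarrow j\in D'$. We have $i\preceq j$ exactly when $(i,j)\in D\times D'$ for some column. A column is harmless if and only if $D$ is a down-set of $\trianglelefteq$, $D'$ is an up-set, and $D\times D'\subseteq{\preceq}$.

The configurations are exactly the pairs in which $\trianglelefteq$ is a preorder containing $\preceq$, and $k\trianglelefteq i\preceq j\trianglelefteq l$ implies $k\preceq l$. To realise such a pair, embed the quotient of $\trianglelefteq$ in $\str P$ and realise each harmless column by a point.

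Let $(W,Z)$ be a cover, and take principal up-sets and down-sets in $Z$.
\begin{itemize}
\item Suppose that $\trianglelefteq$ loses a pair $(i,j)$. Then $(\emptyset,{\uparrow}i)$ and $({\downarrow}j,\emptyset)$ are witnesses. By~\eqref{eq:witness}, $\preceq$ is unchanged, and any lost pair $(k,l)$ has $i\trianglelefteq k$ and $l\trianglelefteq j$. By symmetry, $(k,l)$ and $(i,j)$ are the same pair of nodes of $Z$.
\item Otherwise $\preceq$ gains a pair $(i,j)$, and $({\downarrow}i,{\uparrow}j)$ is a witness. In the same way, only one pair of nodes is gained.
\end{itemize}
Choose the witness $(\emptyset,{\uparrow}i)$ in the first case and $({\downarrow}i,{\uparrow}j)$ in the second. This choice commutes with every reindexing that keeps the cover, so all degrees are $1$ by Lemma~\ref{lem:marks}. A single index has just two configurations. Hence $\BRD(\str Q,\str P)$ is the number of diaries of $\str Q$.

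In the terminology of~\cite{source}, the first case is a \emph{branching} if $i$ and $j$ have the same node in $W$, and a \emph{new $\perp$} otherwise. The second case is a \emph{leaf} if $i$ and $j$ have the same node, and a \emph{new $\preceq$} otherwise. The side conditions on these levels say that the result satisfies the axioms above. So diaries of $\str Q$ are poset-types together with an isomorphism from $\str Q$ to their leaves, and we recover Theorem~\ref{thm:old}.

\begin{corollary}
Let $\Delta$ be any marked diary of $\str P$. Theorem~\ref{thm:inf} holds for the expansion $\str P^*$ that records the unmarked diary induced by $\Delta$ on each finite tuple.
\end{corollary}
\begin{proof}
By \ref{U2}, the ultrafilters do not depend on marks. So marks can be ignored in Proposition~\ref{prop:fusion} and in the proof of Theorem~\ref{thm:inf}. For any embedding $e$, the sequence $\Delta e$ is a marked diary of $\str P$. It induces every diary of every finite $\str Q$, since otherwise Proposition~\ref{prop:fusion} would give $\BRD(\str Q,\str P)<\tau(\str Q)$. We may therefore take $e=\id$ in that proof.
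\end{proof}

\paragraph{Metric spaces.}
In $\str U_S$, columns are functions $I\to S$. If $E$ is the set of columns of $w$, then the distances between $w_i$ and $w_j$ are the elements of $S\cap[d^-_E(i,j),d^+_E(i,j)]$. Conversely, every $E$ with $d^-_E\leq d^+_E$ gives a configuration. Indeed, $d^-_E$ is a pseudometric by associativity. We embed its quotient in $\str U_S$ and realise each $e\in E$ by a point. In particular, $\mathcal C(\str A)$ is the interval between the top and bottom configurations on $A$.

Since nodes are orbits, $d^+(i,k)\leq d^-(i,j)\oplus d^+(j,k)$. A column $e$ is harmless for $Z$ if and only if, for all $i,j$,
\[
e_i\leq e_j\oplus d^-_Z(i,j)\qquad\text{and}\qquad d^+_Z(i,j)\leq e_i\oplus e_j.
\]
Thus harmless columns are closed under pointwise maximum. A function that satisfies the first inequality and dominates a harmless column is itself harmless.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
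We show that $t(W,Z)$ is $2$ for splitting covers and $1$ for all others. Configurations on one index are linearly ordered by diameter, and none of their covers is splitting. So Theorem~\ref{thm:main} then applies.

Order witnesses pointwise. Consider a cover $(W',Z')$ over $W$ and a morphism $\sigma\colon Z\to Z'$ with $W'\sigma=W$. By~\eqref{eq:witness}, a column $e$ harmless for $Z'$ is a witness exactly when $e\sigma$ is. If $e$ is a maximal witness, then so is $e\sigma$: extend any larger witness by Lemma~\ref{lem:basic}\ref{H} and take the maximum with $e$. Conversely, by the same lemma, every maximal witness $e^0$ of $(W,Z)$ equals $e\sigma$ for a maximal witness $e$. This $e$ satisfies
\begin{equation}\label{eq:cone}
e_x=\min_k\bigl(e^0_k\oplus d^-_{Z'}(\sigma k,x)\bigr),
\end{equation}
because the right-hand side dominates $e$, is harmless and restricts to $e^0$. As $Z'$ is over $W$, any other such morphism $\sigma'$ has $d^-_{Z'}(\sigma k,\sigma'l)\geq d^-_W(k,l)$.

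To prove $t(W,Z)=1$, it suffices to find $e^0$ for which we always have $e\sigma'=e^0$. We can then mark each such cover $(W',Z')$ by $(e,e,e)$ and apply Lemma~\ref{lem:marks}. There are three cases.
\begin{enumerate}
\item Suppose that $d^+_Z(i,i)<d^+_W(i,i)$ for some $i$. The witnesses are the columns harmless for $Z$ with $e_i\oplus e_i<d^+_W(i,i)$. They are closed under maximum, so there is only one maximal witness and $t(W,Z)=1$.
\item Suppose that $d^-_Z=d^-_W$. For any maximal $e^0$, formula~\eqref{eq:cone} gives $e\sigma'\geq e^0$. Hence $e\sigma'=e^0$ and $t(W,Z)=1$.
\item Otherwise no diameter changes, and $d^-_W(i,j)<d^-_Z(i,j)$ for some $i,j$.
\end{enumerate}
In the third case, let $r\in S$ be greatest with $r\oplus d^-_W(i,j)<r\oplus d^-_Z(i,j)$, and put
\[
e^+_k=r\oplus d^-_Z(j,k),\qquad e^-_k=r\oplus d^-_Z(i,k).
\]
By~\eqref{eq:witness}, every witness $e$ satisfies $e_i>e_j\oplus d^-_W(i,j)$ or the symmetric inequality. The former gives $e_j\leq r$ and so $e\leq e^+$, which makes $e^+$ a witness. The latter similarly gives $e^-$. Thus the maximal witnesses are among $e^+$ and $e^-$. Marking all covers by maximal witnesses in Lemma~\ref{lem:marks} gives $t(W,Z)\leq2$.

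By symmetry, assume that $e^0=e^+$ is a maximal witness. If $r\oplus d^-_W(i,j)>r$, then~\eqref{eq:cone} gives $(e\sigma')_i>r=e^-_i$. So $e\sigma'=e^+$ and $t(W,Z)=1$. If $r\oplus d^-_W(i,j)=r$, then the greatest $\iota$ with $r\oplus\iota=r$ shows that the cover is splitting.

It remains to prove $t(W,Z)\geq2$ for a splitting cover. Take $i,j,\iota$ from the definition, and $r,e^\pm$ as above, with $e^+$ a witness. By~\eqref{eq:witness} we have $r\oplus\iota<r\oplus d^-_Z(i,j)$. Hence $r\oplus\iota$ satisfies the inequality defining $r$, and so $r\oplus\iota=r$. Put
\[
c_k=r\oplus d^-_W(j,k)=r\oplus d^-_W(i,k).
\]
Since $r\oplus r\geq d^+_Z(j,j)=d^+_W(j,j)$, the column $c$ is harmless for $W$. As $e^\pm\geq c$, both $e^+$ and $e^-$ are witnesses, and $d^+_W(k,l)\leq e^+_k\oplus e^-_l$. Moreover,
\[
e^+_k\leq r\oplus d^+_W(j,k)\leq c_l\oplus d^+_W(l,k)\leq e^-_l\oplus d^+_W(l,k),
\]
and symmetrically. So $e^+_k$, $e^-_l$ and $d^+_W(k,l)$ always form a metric triangle.

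On $I\sqcup I$, take the columns $(h,h)$ with $h$ harmless for $W$, together with $(e^+,e^-)$. By the last paragraph, they give a configuration $Y$ over $W$. The two inclusions $\sigma^\pm$ are morphisms $Z\to Y$. Since $e^+_j=e^-_i$ and $e^+_i=e^-_j$, we have
\[
d^-_Y(\sigma^+j,\sigma^-i)\leq\iota\qquad\text{and}\qquad d^-_Y(\sigma^+i,\sigma^-j)\leq\iota.
\]
In any $Y'$ over $W$, the relation $d^-\leq\iota$ is an equivalence. Order its classes linearly, and colour $\sigma\colon Z\to Y'$ by the order of the distinct classes of $\sigma i$ and $\sigma j$. Every copy of $Y$ receives both colours.
\end{proof}

\end{document}
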